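\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\be}{\mathbf{e}}

\begin{document}
\title{Almost sure growth of the discrepancy for unipotent maps of the torus.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Tx=Ax+a$ be an affine map of the torus $\TT^m$ whose linear part is unipotent and is not the identity. We study the largest error $\cD_N$ in the number of visits that an orbit of length $N$ makes to a box. For every $x$ and almost every $a$, we prove that $\limsup \cD_N/(\sqrt N\psi(N))$ is zero or infinite according as $\sum 1/(N\psi(N)^6)$ converges or diverges, where $\psi$ is any non-decreasing function. The maximal order is therefore $\sqrt N(\log N)^{1/6+o(1)}$, whatever the dimension and the Jordan form of $A$. Together with the theorems of Khintchine and Beck on translations, this determines the almost sure order of the discrepancy for every unipotent linear part. For skew shifts we show that the same test governs the visits to a single box. Applications include the consecutive values of a random polynomial of any degree at least two.
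\end{abstract}

\section{Introduction}\label{sec.intro}
Let $A\in SL_m(\ZZ)$ be unipotent, let $a\in\TT^m=\mathbb R^m/\ZZ^m$, and put $Tx=Ax+a$. Every ergodic affine automorphism of $\TT^m$ with zero entropy has this form. A \emph{box} is a product $R=I_1\times\dots\times I_m$ of arcs, where an arc may be the whole circle. Given $x\in\TT^m$, we consider the error in the ergodic theorem
\begin{equation}
\Delta_N(R)=\#\{1\le n\le N: T^nx\in R\}-N|R|,
\end{equation}
and the (unnormalised) discrepancy
\begin{equation}
\cD_N=\sup_R|\Delta_N(R)|.
\end{equation}
For almost every $a$ the map $T$ is uniquely ergodic \cite{Furstenberg}, so $\cD_N=o(N)$. The basic metric problem is to find the exact almost sure order of $\cD_N$.

For translations, that is for $A=I$, this was done by Khintchine \cite{Khintchine} when $m=1$ and by Beck \cite{Beck} in general. For increasing $\phi$, one has $\cD_N=O((\log N)^m\phi(\log\log N))$ almost surely if and only if $\sum1/\phi(n)<\infty$. Exact results are also available for lacunary sequences \cite{Philipp}, but few are known between these two extremes; see the discussion in \cite{AL}.

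When $A\ne I$, some characters of $\TT^m$ have theta sums as their ergodic sums. The almost sure growth of theta sums was found by Fiedler, Jurkat and K\"orner \cite{FJK} in the absence of a linear term. For a random linear term, Fedotov and Klopp \cite[Theorem 0.1]{FK} proved the following. Here and below $e(t)=e^{2\pi it}$, the function $\psi:[1,\infty)\to(0,\infty)$ is non-decreasing, and
\[
\Sigma(\psi)=\sum_{N\ge1}\frac1{N\psi(N)^6}.
\]

\begin{prop}[\cite{FK}]\label{prop.FK}
For almost every $(\xi,\zeta)\in\TT^2$, the bound $\sum_{n\le N}e(\xi n^2+\zeta n)=O(\sqrt N\psi(N))$ holds if and only if $\Sigma(\psi)<\infty$.
\end{prop}

Related upper bounds are known for smooth observables of Heisenberg nilflows \cite{FF} and for theta sums in several variables \cite{MW}. Proposition \ref{prop.FK} gives a lower bound for $\cD_N$, but no matching upper bound, because the Fourier series of a box does not converge absolutely. The Erd\H os--Tur\'an--Koksma inequality \cite{DT} loses a factor $(\log N)^m$, and the classical second moment argument based on it gives $\cD_N=O(\sqrt N(\log N)^{m+3/2+\epsilon})$. For translations a factor $(\log N)^m$ is really present. To our knowledge the correct power of the logarithm has not been determined for any $A\ne I$.

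In this paper we show that for $A\neq I$ nothing is lost: the discrepancy obeys exactly the same test as one theta sum. The proof finds cancellation among the large frequencies through a fourth moment estimate. It treats the small frequencies through the correlations of the events on which theta sums are large.

Section \ref{sec.results} states the theorems. In Section \ref{sec.general} we formulate two propositions and deduce the main theorem from them. Section \ref{sec.applications} gives applications to polynomial sequences, Section \ref{sec.box} treats a single box, and Section \ref{sec.discussion} lists some remaining questions. The propositions are proved in Section \ref{sec.proofs}, and three Diophantine lemmas in Section \ref{sec.appendix}.

\section{Statement of results}\label{sec.results}
Put $b=Tx-x$. Then $T^nx=x+\sum_{0\le i<n}A^ib$. The family of boxes is translation invariant, so for fixed $A$ the discrepancy is a function of $b$ alone.

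\begin{thm}\label{thm.main}
Suppose that $A\in SL_m(\ZZ)$ is unipotent and $A\neq I$. The following holds for almost every $b\in\TT^m$, and hence for every $x$ and almost every $a$.
\begin{enumerate}
\item If $\Sigma(\psi)<\infty$, then
\begin{equation}\label{eq.conv}
\lim_{N\to\infty}\frac{\cD_N}{\sqrt N\psi(N)}=0.
\end{equation}
\item If $\Sigma(\psi)=\infty$, then
\begin{equation}\label{eq.div}
\limsup_{N\to\infty}\frac{\cD_N}{\sqrt N\psi(N)}=\infty.
\end{equation}
\end{enumerate}
\end{thm}

\begin{rmk}
Case 2 follows quickly from Proposition \ref{prop.FK}; the new assertion is Case 1. The theorem shows that the bound
\[
\cD_N=O\big(\sqrt N(\log N)^{1/6}(\log\log N)^{1/6+\epsilon}\big)
\]
holds almost surely for every $\epsilon>0$, and fails almost surely for $\epsilon=0$. No choice of $\psi$ gives a finite positive upper limit.
\end{rmk}

The standard example allows a more precise statement, in which no supremum over boxes is taken.

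\medskip\noindent{\bf The skew shift.}
For $m\ge2$ and $\alpha\in\TT$, let
\begin{equation}\label{eq.skew}
T(x_1,\dots,x_m)=(x_1+\alpha,\ x_2+x_1,\ \dots,\ x_m+x_{m-1}).
\end{equation}
Here $b=(\alpha,x_1,\dots,x_{m-1})$, so Theorem \ref{thm.main} applies for almost every $(\alpha,x)$. The behaviour of an individual box is decided by its second side.

\begin{thm}\label{thm.box}
Suppose that $T$ is given by \eqref{eq.skew}, and let $R=I_1\times\dots\times I_m$ be a box of positive measure. For almost every $(\alpha,x)$ we have the following.
\begin{enumerate}
\item If $|I_2|<1$, then both cases of Theorem \ref{thm.main} hold with $|\Delta_N(R)|$ in place of $\cD_N$.
\item If $I_2=\TT$, then $\Delta_N(R)=O(\sqrt N(\log N)^\theta)$ for every $\theta>1/8$, uniformly over all such boxes.
\end{enumerate}
\end{thm}

\subsection{Comparison with independent points}
For independent uniform points of $\TT^m$, the discrepancy has maximal order $\sqrt{N\log\log N}$ \cite{Kiefer}. This reflects the Gaussian tail of $\cD_N/\sqrt N$. A normalised theta sum has instead a tail of order $t^{-6}$, and the test in Theorem \ref{thm.main} is the Borel--Cantelli criterion for this tail along $N=2^j$. In both settings, unlike for translations, the order does not depend on $m$.

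\section{Almost sure growth rates via theta sums}\label{sec.general}
\subsection{Reduction to quadratic frequencies}
We write $b=2\omega$ with $\omega$ uniformly distributed on $\TT^m$, so that $b$ is also uniform. The symbols $\PP$, $\EE$ and $\|\cdot\|_s$ refer to $\omega$. From now on, in all proofs, $N$ is a large power of two and $L=\log N$. Implied constants may depend on $A$. We write $\|t\|$ for the distance from $t$ to $\ZZ$. For $h\in\ZZ^m$ let $|h|=\max|h_i|$ and $r(h)=\prod\max(1,|h_i|)$.

Let $B$ be the transpose of $A$, let $U=B-I$, and define the polynomial
\[
v(h,n)=\sum_{j\ge1}\binom nj U^{j-1}h .
\]
For $n\geq0$ it equals $\sum_{0\le i<n}B^ih$. For all integers $n,d$ and all $z\in\TT^m$ we have
\begin{gather}
Uv(h,n)=B^nh-h,\qquad v(h,n+d)=v(h,n)+B^nv(h,d),\label{eq.cocycle}\\
h\cdot T^nx=h\cdot x+v(h,n)\cdot b,\qquad h\cdot T^nz=B^nh\cdot z+v(h,n)\cdot a.\label{eq.phase}
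\end{gather}
Put
\[
S_M(h)=\sum_{n=1}^Me(h\cdot T^nx),\qquad Y_h=N^{-1/2}\max_{M\le N}|S_M(h)|.
\]
By \eqref{eq.phase}, $Y_h$ depends on $\omega$ but not on $x$.

The \emph{degree} of $h$ is the least $\ell$ with $U^\ell h=0$. The vectors $h,Uh,\dots,U^{\ell-1}h$ are then linearly independent. We use repeatedly that the scalar products of $\omega$ with linearly independent integer vectors are independent and uniform on $\TT$. In particular, if $h$ has degree two then
\begin{equation}\label{eq.xizeta}
v(h,n)\cdot b=\xi_hn^2+\zeta_hn,\qquad \xi_h=Uh\cdot\omega,\quad \zeta_h=(2h-Uh)\cdot\omega,
\end{equation}
and $(\xi_h,\zeta_h)$ is uniform on $\TT^2$.

\begin{defn}
A vector $h$ of degree two is \emph{axial} if $Uh=t\be_i$ for some integer $t$ and some standard basis vector $\be_i$. It is \emph{reduced} if it is not axial, or if it is axial and $-|t|/2<h_i\le|t|/2$. We denote the set of reduced vectors by $\cR$.
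\end{defn}

Let $K=96m(m+2)$, and let $H_0$ be the least power of two exceeding $L^K$. For $h\in\cR$ with $|h|<H_0$, put $c_N(h,R)=\widehat{1_R}(h)$ if $h$ is not axial. If $h$ is axial, put
\begin{equation}\label{eq.cN}
c_N(h,R)=\sum_{j:\ |h+jUh|<H_0}\widehat{1_R}(h+jUh)\,e(-v(h,j)\cdot a).
\end{equation}
Sums of this shape are the invariant distributions of the planar skew shift; see \cite{AFU}. The two key estimates are as follows.

\begin{prop}\label{prop.expansion}
We have $c_N(h,R)\ll1/r(h)$, uniformly in $N$, $R$ and $a$. Let $\theta>1/8$. For almost every $\omega$ and all sufficiently large $N$,
\begin{equation}\label{eq.expansion}
\Delta_M(R)=\sum_{h\in\cR,\ |h|<H_0}c_N(h,R)S_M(h)+O(\sqrt N L^\theta),
\end{equation}
uniformly in $M\le N$, in the box $R$, and in the pairs $(a,x)$ with $Tx-x=2\omega$.
\end{prop}

\begin{prop}\label{prop.tail}
For a power of two $H_1$ with $1\le H_1\le L^{1/100}$, let
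\[
Z_N(H_1)=\sum_{h\in\cR,\ H_1\le|h|<H_0}\frac{Y_h}{r(h)}.
\]
Then for all large $N$ and all $t\ge L^{1/10}$,
\begin{equation}\label{eq.tail}
\PP\big(Z_N(H_1)>t\big)\ll H_1^{-1/40}\,t^{-6}.
\end{equation}
\end{prop}

\begin{rmk}
The sum of the weights in $Z_N(1)$ may be a power of $\log L$. An exact test requires that no such factor appear in \eqref{eq.tail}.
\end{rmk}

\subsection{Proof of the main result}
\paragraph{Proof of Theorem \ref{thm.main}.}
Suppose that $\Sigma(\psi)<\infty$. Then $\sum_j\psi(2^j)^{-6}<\infty$, and by monotonicity $\psi(2^j)^6/j\to\infty$. Fix $\epsilon>0$ and apply Proposition \ref{prop.tail} with $H_1=1$ and $t=\epsilon\psi(N/2)$. By the Borel--Cantelli lemma, almost surely $Z_N(1)\le\epsilon\psi(N/2)$ for all large powers of two $N$. For $N/2<M\le N$, Proposition \ref{prop.expansion} with $\theta=1/7$ now gives
\[
\cD_M\ll\sqrt N\big(\epsilon\psi(N/2)+L^{1/7}\big)\ll\big(\epsilon+o(1)\big)\sqrt M\psi(M).
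\]
The implied constant does not depend on $\epsilon$, and \eqref{eq.conv} follows.

Suppose that $\Sigma(\psi)=\infty$. Since $U\neq0$, there is a vector $h$ of degree two. The Koksma--Hlawka inequality \cite{DT} gives $S_M(h)\ll_h\cD_M$. Hence \eqref{eq.div} follows from \eqref{eq.xizeta} and Proposition \ref{prop.FK}. \qed

\section{Application of results: polynomial sequences}\label{sec.applications}
In this section ``almost every polynomial'' refers to Lebesgue measure on the coefficients.

\subsubsection*{Consecutive values}
Let $P$ have degree $m\geq2$, and put $z_n=(P(n),\dots,P(n+m-1))\in\TT^m$. The $m$th difference of $P$ is constant. Hence $z_{n+1}=Az_n+a$, where $A$ is the companion matrix of $(t-1)^m$. The vector $b=z_1-z_0$ is the reduction modulo one of an invertible linear function of the $m$ non-constant coefficients of $P$. So for almost every $P$ the discrepancy of $(z_n)$ satisfies the test of Theorem \ref{thm.main}.

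\subsubsection*{Quadratic sequences in any dimension}
Take $A(x',x'')=(x',x''+x')$ on $\TT^k\times\TT^k$. The second component of $T^nx-x$ is $\binom n2b'+nb''$, and projection does not increase the discrepancy. Thus for almost every $(\xi,\zeta)\in\TT^k\times\TT^k$ the sequence $(n^2\xi+n\zeta)$ in $\TT^k$ satisfies Case 1 of Theorem \ref{thm.main}. It satisfies Case 2 by Proposition \ref{prop.FK}.

\subsubsection*{Polynomials of higher degree on the circle}
The last coordinate of an orbit of \eqref{eq.skew} is $\binom nm\alpha+\sum_{j<m}\binom njx_{m-j}$. Let $m\ge3$. By Case 2 of Theorem \ref{thm.box}, for almost every $P$ of degree $m$ the sequence $(P(n))$ in $\TT$ has discrepancy $O(\sqrt N(\log N)^{1/8+\epsilon})$. Degree two therefore has the largest almost sure discrepancy among all degrees.

\section{Refined estimates for a single box}\label{sec.box}
A large theta sum need not produce a large value of $\Delta_N(R)$ for a prescribed $R$, since different harmonics could cancel. We separate them by letting the length of the orbit vary. The times are supplied by the following lemma, which is proved in Section \ref{sec.appendix}.

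\begin{lemma}\label{lem.khintchine}
Let $\Psi:\mathbb N\to[1,\infty)$ be non-decreasing and unbounded, with $\Sigma(\Psi)=\infty$. For almost every $(\xi,\zeta)\in\TT^2$ there are $C>0$ and infinitely many odd $q$ such that, for some $p$ coprime to $q$,
\[
|q\xi-p|\le\frac{C}{q\Psi(q)^4},\qquad\|q\zeta\|\le\frac C{\Psi(q)^2}.
\]
\end{lemma}

\paragraph{Proof of Theorem \ref{thm.box}.}
For \eqref{eq.skew} we have $Uh=(h_2,\dots,h_m,0)$. The vectors of degree two are $h=(s,u,0,\dots,0)$ with $u\ne0$. They are all axial, and they are reduced when $-|u|/2<s\le|u|/2$. If $I_2=\TT$, then $\widehat{1_R}$ vanishes on all of them, and Case 2 follows from Proposition \ref{prop.expansion}. In Case 1 the convergence part is contained in Theorem \ref{thm.main}. So assume that $|I_2|<1$ and $\Sigma(\psi)=\infty$. In the rest of this proof, constants may depend on $R$ and $\omega$.

\emph{Choice of $\Psi$.} For $j\geq0$ let $\beta_j=\min\{\psi(4^{j+1})^{-6},(j+1)^{-1}\}$. This sequence is non-increasing. Its sum diverges: otherwise $j\beta_j\to0$, so that $\beta_j=\psi(4^{j+1})^{-6}$ for large $j$, contrary to $\Sigma(\psi)=\infty$. Define
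\[
\Psi(q)^{-6}=\frac{\beta_j}{1+\beta_0+\dots+\beta_j}\qquad(2^j\le q<2^{j+1}).
\]
Then $\Psi$ is non-decreasing, $\Sigma(\Psi)=\infty$ by the Abel--Dini theorem, and
\begin{equation}\label{eq.Psi}
\Psi(q)/\psi(q^2)\to\infty,\qquad\Psi(q)/(\log q)^{1/6}\to\infty.
\end{equation}

\emph{A non-vanishing coefficient.} By \eqref{eq.cN},
\[
c_N(\be_2,R)=\widehat{1_{I_2}}(1)\prod_{i\ge3}|I_i|\cdot\sum_{|j|<H_0}\widehat{1_{I_1}}(j)\,e\Big(-\binom j2\alpha\Big).
\]
The factor in front of the sum is non-zero. Each frequency $\binom j2$ occurs twice, so the sum converges in $L^2(d\alpha)$ with error $O(H_0^{-1/2})$. It therefore converges almost everywhere along powers of two. The limit has only non-positive frequencies, and its mean $\widehat{1_{I_1}}(0)+\widehat{1_{I_1}}(1)$ is non-zero because $|\widehat{1_{I_1}}(1)|<|I_1|$. A non-zero function in the Hardy space $H^2$ vanishes only on a null set. Thus almost surely $|c_N(\be_2,R)|\gg1$ for all large $N$.

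\emph{Truncation.} Let $H_1$ be the largest power of two not exceeding $L^{1/100}$, and take $t=L^{1/6}$ in \eqref{eq.tail}. The resulting probabilities are $O(L^{-1-1/4000})$, which is summable over powers of two. So almost surely, for all large $N$ and all $M\le N$,
\begin{equation}\label{eq.trunc}
\Delta_M(R)=\sum_{h\in\cR,\ |h|<H_1}c_N(h,R)S_M(h)+O(\sqrt NL^{1/6}).
\end{equation}

\emph{The main term.} Apply Lemma \ref{lem.khintchine} to $(\xi,\zeta)=(\xi_{\be_2},\zeta_{\be_2})$, and take one of the resulting large $q$. Write $\xi=p/q+\eta$ and $\zeta=p'/q+\eta'$, where $\eta\ll(q\Psi(q)^2)^{-2}$ and $\eta'\ll(q\Psi(q)^2)^{-1}$. Almost surely $|\eta|\ge q^{-3}$ once $q$ is large.

Put $\sigma(y)=\eta y^2+\eta'y$, and let $X$ be the least positive number with $|\sigma(X)|=1$. Since $|\sigma|\le1$ on $[0,X]$, we have $\eta\ll X^{-2}$ and $\eta'\ll X^{-1}$. It follows that
\[
q\Psi(q)^2\ll X\ll q^{3/2}.
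\]
Let $N$ be the power of two in $[X,2X)$. Then $q\le N\le q^2$.

For reduced $h=(s,u,0,\dots,0)$, formula \eqref{eq.xizeta} reads
\[
v(h,n)\cdot b=\frac{P_h(n)}q+u\sigma(n)+2s\eta n,\qquad P_h(n)=upn^2+(up'+2sp)n.
\]
Dropping the last term changes $S_M(h)$ by $O(|s|)$ for $M\le X$. Let $G_h$ be the mean of the $q$-periodic sequence $e(P_h(n)/q)$. The reduced denominator of $up/q$ is at least $q/|u|$. By the estimate \eqref{eq.weyl} below, all partial sums of $e(P_h(n)/q)-G_h$ are therefore $O(\sqrt{|u|q})$. The function $e(u\sigma)$ has variation $O(|u|)$ on $[0,X]$. Partial summation gives
\[
S_{\lfloor y\rfloor}(h)=e(h\cdot x)G_h\int_0^ye(u\sigma(z))\,dz+O(|u|^{3/2}\sqrt q)\qquad(0\le y\le X).
\]
In \eqref{eq.trunc} these errors add up to $O(H_1^4\sqrt q)$. Hence
\begin{equation}\label{eq.F}
\Delta_{\lfloor y\rfloor}(R)=F(y)+O(\sqrt NL^{1/6}),\qquad F(y)=\int_0^y\Phi(\sigma(z))\,dz,
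\end{equation}
where $\Phi(t)=\sum_hc_N(h,R)e(h\cdot x)G_h\,e(h_2t)$ is a trigonometric polynomial.

The only reduced vector with $h_2=1$ is $\be_2$. Also $|G_{\be_2}|=q^{-1/2}$, since $q$ is odd and coprime to $p$. So $|\widehat\Phi(1)|\gg q^{-1/2}$. As $\sigma(0)=0$ and $\sigma(X)=\pm1$, a change of variable and an integration by parts give
\[
|\widehat\Phi(1)|=\Big|\int_0^XF'(y)\,\sigma'(y)e(-\sigma(y))\,dy\Big|\ll\frac1X\max_{[0,X]}|F|.
\]
Here we used $\sigma'\ll X^{-1}$ and $\sigma''\ll X^{-2}$. Thus $\max|F|\gg X/\sqrt q\gg\sqrt N\Psi(q)$. By \eqref{eq.Psi} the error in \eqref{eq.F} is negligible, so there is $M\le N\le q^2$ with
\[
|\Delta_M(R)|\gg\sqrt N\Psi(q)\ge\sqrt M\psi(M)\,\frac{\Psi(q)}{\psi(q^2)}.
\]
Since $|\Delta_M(R)|\le M$, these $M$ tend to infinity with $q$. By \eqref{eq.Psi} the upper limit is infinite. \qed

\section{Discussion.}\label{sec.discussion}
A unipotent map may produce polynomial phases of every degree up to $m$, but only those of degree two affect the maximal order of its discrepancy. When they are absent, as in Case 2 of Theorem \ref{thm.box} with $m\ge3$, we obtain only an upper bound. We expect a law of the iterated logarithm there, and do not prove one.

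The proof averages over all of $b$. It does not cover orbits for which $b$ is confined to a proper subtorus, such as the orbit of $0$ under \eqref{eq.skew}. It also uses the product structure of boxes. It would be interesting to know whether the same test holds for a fixed ball.

\section{Proof of Propositions \ref{prop.expansion} and \ref{prop.tail}}\label{sec.proofs}
\subsection{Estimates for exponential sums}
We use four published results.
\begin{enumerate}
\item[(E1)] (\cite[Theorem 6]{FJK}.) If $\gcd(p,q)=1$ and $|\xi-p/q|\le q^{-2}$, then for every $\zeta$ and every interval $J$ of integers,
\begin{equation}\label{eq.weyl}
\sum_{n\in J}e(\xi n^2+\zeta n)\ll\frac{\#J}{\sqrt q}+\sqrt q .
\end{equation}
\item[(E2)] (Arkhipov and Oskolkov \cite{AO}.) The sums $\sum_{0<|j|\le J}e(P(j))/j$ are bounded uniformly in $J$ and in the real polynomial $P$ of degree at most two.
\item[(E3)] (Vaughan and Wooley \cite{VW1,VW2}.) The system $\sum_{i=1}^4(n_i^j-n_{i+4}^j)=0$, $j=1,2,3$, has $O(X^4)$ integer solutions in $[1,X]^8$.
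\item[(E4)] (Jarn\'\i k \cite{Jarnik}.) A strictly convex arc in a square of side $X\geq1$ contains $O(X^{2/3})$ integer points.
\end{enumerate}

A \emph{block} $\cB\subset\ZZ^m\setminus\{0\}$ is a product of $m$ sets, each of the form $\{0\}$ or $\pm([2^i,2^{i+1})\cap\ZZ)$ with $i\ge0$. The cardinalities of these sets are the \emph{sides} of $\cB$, and $H(\cB)$ is the largest side. The blocks partition $\ZZ^m\setminus\{0\}$. For $h\in\cB$ we have $H(\cB)\le|h|<2H(\cB)$ and $r(h)\asymp\#\cB$. There are $O((\log2H)^m)$ blocks with $H(\cB)\le H$.

The next lemma gives the cancellation among large frequencies.

\begin{lemma}\label{lem.count}
Let $\ell\ge2$, and let $\cB$ be a block with $H=H(\cB)\le N^{3/5}$. Let $\cN$ be the number of solutions of
\[
\sum_{i=1}^4h^{(i)}=0,\qquad\sum_{i=1}^4v(h^{(i)},n_i)=0,
\]
where $1\le n_i\le N$ and $h^{(1)},h^{(2)},-h^{(3)},-h^{(4)}$ are elements of $\cB$ of degree $\ell$. Then
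\[
\cN\ll(\#\cB)^3N^2H^{-1/(24m)}.
\]
\end{lemma}
\begin{proof}
Put $d_i=n_i-n_4$. By \eqref{eq.cocycle} and the first equation, the second equation is equivalent to
\begin{equation}\label{eq.d}
\sum_{i=1}^3v(h^{(i)},d_i)=0.
\end{equation}
We must show that \eqref{eq.d} has $O((\#\cB)^3NH^{-1/(24m)})$ solutions $(h^{(1)},h^{(2)},h^{(3)},d)$ with $|d|\le N$.

Fix the quadruple $(h^{(i)})$ and put $g_i=U^{\ell-1}h^{(i)}\neq0$. Applying $U^{\ell-1}$ and $U^{\ell-2}$ to \eqref{eq.d} gives
\begin{equation}\label{eq.conic}
\sum_{i=1}^3d_ig_i=0,\qquad\sum_{i=1}^3d_i^2g_i+2\sum_{i=1}^3d_iU^{\ell-2}h^{(i)}=0.
\end{equation}
If $g_1,g_2,g_3$ are not all parallel, the first equation confines $d$ to a line through $0$. Otherwise $g_i=\gamma_ig$, where $\gamma_1,\dots,\gamma_4$ are non-zero and have sum zero. Then $d$ lies in the plane $\sum_{i\le3}\gamma_id_i=0$, which we parametrise by $(d_1,d_2)$. On this plane the form $Q(d)=\sum_{i\le3}\gamma_id_i^2$ satisfies
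\[
\gamma_3Q=\gamma_1(\gamma_1+\gamma_3)d_1^2+2\gamma_1\gamma_2d_1d_2+\gamma_2(\gamma_2+\gamma_3)d_2^2 .
\]
The discriminant is $4\gamma_1\gamma_2\gamma_3\gamma_4$, so $Q$ is non-degenerate. The second equation in \eqref{eq.conic} therefore places $(d_1,d_2)$ on a conic. This conic either lies in two lines or, by (E4), carries $O(N^{2/3})$ of our points.

On a line, \eqref{eq.d} either holds identically or has at most $m$ solutions. Call a line \emph{full} if \eqref{eq.d} holds identically on it and it contains two integer points. We have shown that each quadruple gives $O(N^{2/3})$ solutions, apart from those on at most two full lines. Since $N^{2/3}\le NH^{-1/2}$, only the full lines remain to be counted. A full line with primitive direction $w\in\ZZ^3$ contributes $O(1+N/|w|)$ solutions.

\emph{The case $\ell\ge3$.} Write a full line as $d^0+sw$ with $d^0\in\ZZ^3$. Put $d^0_4=w_4=0$ and $k_i=B^{d_i^0}h^{(i)}$ for $1\le i\le4$. Applying $U$ to \eqref{eq.d} at $d^0$ gives $\sum k_i=0$.

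Let $D=\log B$. Then $D=VU$ for an invertible matrix $V$ that is a polynomial in $U$, and $\partial_nv(h,n)=V\exp(nD)h$. Differentiating \eqref{eq.d} along the line gives $\sum w_i\exp(sw_iD)k_i=0$ for all $s$. Hence $\sum w_i^{j+1}D^jk_i=0$ for all $j\ge0$. In particular
\[
\sum_{i=1}^4k_i=\sum_{i=1}^4w_ik_i=0,\qquad\sum_{i=1}^4w_i^jD^2k_i=0\quad(0\le j\le3).
\]
As $\ell\ge3$, every $D^2k_i$ is non-zero. By Lagrange interpolation, no $w_i$ can differ from all three others. The $w_i$ are not all equal, so they form two pairs with different values. The first two relations then give $k_i+k_{i'}=0$ for each pair. That is, $h^{(i')}=-B^jh^{(i)}$ for some $i\neq i'$ and $j\in\ZZ$.

Some coordinate of $B^jh^{(i)}$ is a polynomial in $j$ of degree $\ell-1\ge2$, with leading coefficient at least $1/m!$ in modulus. So only $O(H^{1/2})$ values of $j$ satisfy $|B^jh^{(i)}|<2H$. The number of quadruples with a full line is therefore $O((\#\cB)^2H^{1/2})=O((\#\cB)^3H^{-1/2})$, which suffices.

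\emph{The case $\ell=2$.} Let $W$ be the largest side of $\cB$ among the coordinates $j$ with $U\be_j\ne0$.

Suppose first that $W>H^{1/(6m)}$. The direction of a full line satisfies $\sum_{i\le3}w_iUh^{(i)}=0$. For fixed $w\neq0$ this holds for at most $(\#\cB)^3/W$ quadruples. Hence $O((\#\cB)^3W^{-1/4})$ quadruples have a full line with $|w|\le W^{1/4}$. Every other full line contributes $O(NW^{-1/4})$ solutions. This gives the required bound.

Suppose finally that $W\le H^{1/(6m)}$. Since $g_i\ll W$, there are $O(H^{1/2})$ possible triples $(g_1,g_2,g_3)$. Put $\Lambda(d)=\sum_{i\le3}d_ih^{(i)}$. We claim that if there is a full line, then $\Lambda$ vanishes in one of at most two directions determined by the triple.

If the $g_i$ are not all parallel, the line is the kernel of $d\mapsto\sum d_ig_i$. The linear term in the second equation of \eqref{eq.conic} then gives $\Lambda(w)=0$. If they are parallel, that equation reads $Q(d)g+2\Lambda(d)=0$, so $Q(w)=0$. Choose $w'$ in the other isotropic direction of $Q$, with $Q(sw+s'w')=ss'$. On the line $s'$ is constant, and comparing coefficients of $s$ gives
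\[
s'\Lambda(w')=0,\qquad s'g+2\Lambda(w)=0.
\]
So $\Lambda(w')=0$ or $\Lambda(w)=0$, as claimed.

The vanishing of $\Lambda$ in a given direction leaves at most $(\#\cB)^2$ quadruples. Again only $O((\#\cB)^2H^{1/2})$ quadruples have a full line.
\end{proof}

\subsection{Proof of Proposition \ref{prop.expansion}}
\paragraph{The coefficients.}
The bound $\widehat{1_R}(h)\ll1/r(h)$ deals with non-axial $h$, and with the term $j=0$ of \eqref{eq.cN}. Let $h$ be reduced with $Uh=t\be_i$. Only the $i$th factor of $\widehat{1_R}(h+jUh)$ depends on $j$. For $j\ne0$ it is a difference of two terms $e(-(h_i+jt)y)/(h_i+jt)$, times an absolute constant, and
\[
\frac1{h_i+jt}=\frac1{jt}+O\Big(\frac1{j^2|t|}\Big).
\]
The range of $j$ is symmetric up to one term, and the phase is quadratic in $j$. By (E2) the sum of these factors over $j\ne0$, with their phases, is $O(1/|t|)$. Since $|t|\ge\max(1,|h_i|)$, we obtain $c_N(h,R)\ll1/r(h)$.

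\paragraph{Smooth approximation.}
Let $\delta=N^{-11/20}$, and fix a smooth probability density $\rho$ supported in $[-1,1]^m$. Obtain boxes $R^\pm$ by lengthening or shortening each proper arc of $R$ by $2\delta$ at both ends; $R^-$ may be empty. Let $f^\pm$ be the convolution of $1_{R^\pm}$ with $\delta^{-m}\rho(\cdot/\delta)$. Then
\[
f^-\le1_R\le f^+,\qquad\int|f^\pm-1_R|\ll\delta,\qquad\widehat{f^\pm}(h)=\widehat{1_{R^\pm}}(h)\widehat\rho(\delta h).
\]
Expand $\sum_{n\le M}f^\pm(T^nx)$ in a Fourier series. The blocks with $H(\cB)>N^{3/5}$ contribute $O(1)$, by the rapid decay of $\widehat\rho$. For $|h|<H_0$ we replace $\widehat{f^\pm}(h)$ by $\widehat{1_R}(h)$, at a total cost $O(H_0^mN\delta)=O(\sqrt N)$. We now remove three groups of frequencies.

\paragraph{Degree one.}
If $h$ has degree one, then $\sqrt NY_h\le\min(N,\|h\cdot b\|^{-1})$, which has expectation $O(L)$. The sum of $\sqrt NY_h/r(h)$ over such $h$ with $|h|\le N$ has expectation $O(L^{m+1})$. By Markov's inequality and the Borel--Cantelli lemma, it is almost surely at most $\sqrt N$ for large $N$.

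\paragraph{Large frequencies.}
Fix $2\le\ell\le m$ and a block with $H_0\le H=H(\cB)\le N^{3/5}$. Let $\kappa_h=\widehat\rho(\delta h)/\prod_{h_i\neq0}h_i$ if $h\in\cB$ has degree $\ell$, and let $\kappa_h=0$ otherwise. Then $\kappa_h\ll1/\#\cB$. By the formula for the Fourier coefficients of an arc, the contribution of these $h$ is $O(\Gamma)$, uniformly in $R$, $x$ and $M$, where
\[
\Gamma=\max_{M\le N}\sup_{y\in\TT^m}\Big|\sum_h\kappa_h\,e(h\cdot y)\sum_{n\le M}e(v(h,n)\cdot b)\Big|.
\]
Put $G_t(y)=\sum_h\kappa_he(h\cdot y)\sum_{n\le N}e(v(h,n)\cdot b+nt)$. Completing the sum over $n$ gives
\[
\Gamma\le\int_0^1\min(N,\|t\|^{-1})\sup_y|G_t(y)|\,dt.
\]
The polynomial $|G_t|^2$ has at most $2^m\#\cB$ frequencies. By the Cauchy--Schwarz inequality, $\sup|G_t|^4\le2^m\#\cB\int|G_t|^4dy$. Orthogonality in $y$ and $b$, followed by Lemma \ref{lem.count}, yields
\[
\EE\sup_y|G_t|^4\ll(\#\cB)^{-3}\cN\ll N^2H^{-1/(24m)}.
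\]
Hence $\|\Gamma\|_4\ll\sqrt NLH_0^{-1/(96m)}\le\sqrt NL^{-m-1}$. There are $O(L^m)$ choices of $\ell$ and $\cB$. So the sum of all the $\Gamma$ exceeds $\sqrt N$ with probability $O(L^{-4})$, which is summable over powers of two.

\paragraph{Small frequencies of degree at least three.}
Let $h$ have degree at least three, and let $J$ be an interval of integers. By the linear independence of the non-zero $U^jh$, the eighth moment of $\sum_{n\in J}e(v(h,n)\cdot b)$ is at most the number of solutions in $J^8$ of the system in (E3). That system is translation invariant, so the moment is $O((\#J)^4)$. Every interval $[1,M]$ is a union of dyadic intervals of distinct lengths. Therefore
\[
\sqrt N\|Y_h\|_8\ll\sum_{2^i\le N}\big(N2^{-i}\cdot2^{4i}\big)^{1/8}\ll\sqrt N.
\]
The sum of $Y_h/r(h)$ over such $h$ with $|h|<H_0$ thus has $L^8$ norm $O((\log L)^m)$. It exceeds $L^\theta$ with probability $O((\log L)^{8m}L^{-8\theta})$. This is summable because $8\theta>1$.

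\paragraph{Small frequencies of degree two.}
The remaining terms are the same for $f^+$ and $f^-$. So almost surely, for all large $N$,
\[
\Delta_M(R)=\sum_{\deg h=2,\ |h|<H_0}\widehat{1_R}(h)S_M(h)+O(\sqrt NL^\theta).
\]
Every axial vector is uniquely of the form $h+jUh=B^jh$ with $h$ reduced and axial, and then $|h|\le|h+jUh|$. By the second identity in \eqref{eq.phase},
\[
S_M(h+jUh)=e(-v(h,j)\cdot a)\sum_{n=1}^Me(h\cdot T^{n+j}x)=e(-v(h,j)\cdot a)S_M(h)+O(|j|).
\]
These errors add up to $O(H_0^{m+1})$, and collecting terms gives \eqref{eq.expansion}. \qed

\subsection{Proof of Proposition \ref{prop.tail}}
For $\lambda\ge2$, let $\Xi_\lambda$ be the set of $\xi\in\TT$ for which there are coprime $p,q$ with
\[
1\le q\le N\lambda^{-2},\qquad|q\xi-p|\le N^{-1}\lambda^{-2}.
\]
Two such fractions satisfy $|pq'-p'q|\le2\lambda^{-4}<1$, so $q$ is determined by $\xi$. Let
\[
\cA_\lambda=\{(\xi,\zeta):\xi\in\Xi_\lambda,\ \|q\zeta\|\le6\lambda^{-2}\}.
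\]
We have $|\Xi_\lambda|\le2\lambda^{-4}$, and each vertical section of $\cA_\lambda$ has measure at most $12\lambda^{-2}$. The next two lemmas are proved in Section \ref{sec.appendix}. The first is a form of the known description of large theta sums; compare \cite{FK}.

\begin{lemma}\label{lem.large}
If $(\xi,\zeta)\notin\cA_\lambda$, then $\sum_{n\le M}e(\xi n^2+\zeta n)\ll\lambda\sqrt N$ for all $M\le N$.
\end{lemma}

\begin{lemma}\label{lem.overlap}
For coprime positive integers $u,u'$,
\[
|\{\xi:u\xi\in\Xi_\lambda,\ u'\xi\in\Xi_\lambda\}|\ll\lambda^{-8}+\lambda^{-4}\max(u,u')^{-1/2}.
\]
\end{lemma}

\paragraph{Pairs of frequencies.}
For $h$ of degree two, let $E_\lambda(h)$ be the event $(\xi_h,\zeta_h)\in\cA_\lambda$, and let $\Pi_h$ be the plane spanned by $h$ and $Uh$. We estimate $\PP(E_\lambda(h)\cap E_\lambda(h'))$.

If $Uh$ and $Uh'$ are not parallel, then $\xi_h$ and $\xi_{h'}$ are independent, and the probability is $O(\lambda^{-8})$. Otherwise write $Uh=ug$ and $Uh'=\pm u'g$, with $g\in\ZZ^m$ and coprime $u,u'\ge1$. Both $\xi_h$ and $\xi_{h'}$ are then multiples of $g\cdot\omega$.

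If $\Pi_h\ne\Pi_{h'}$, the variables $g\cdot\omega$, $\zeta_h$ and $\zeta_{h'}$ are independent. The probability is again $O(\lambda^{-4}\lambda^{-2}\lambda^{-2})=O(\lambda^{-8})$. If $\Pi_h=\Pi_{h'}$, we discard the condition on $\zeta_{h'}$ and use the independence of $g\cdot\omega$ and $\zeta_h$. Since $\Xi_\lambda=-\Xi_\lambda$, Lemma \ref{lem.overlap} gives
\begin{equation}\label{eq.pair}
\PP(E_\lambda(h)\cap E_\lambda(h'))\ll\lambda^{-8}+\lambda^{-6}\max(u,u')^{-1/2}.
\end{equation}
In this last case $h'$ lies on the line $\pm(u'/u)h+\mathbb RUh$.

\paragraph{Averages over a block.}
Let $h\in\cB\cap\cR$. We claim that every line with direction $Uh$ contains $O((\#\cB)^{1/2})$ points of $\cB$. The number of points is at most the $i$th side of $\cB$ for each $i$ with $(Uh)_i\ne0$. This proves the claim if $h$ is not axial. If $Uh=t\be_i$, then $U\be_i=0$, so $t\ll\max_{j\neq i}|h_j|$. As $h$ is reduced, $|h_i|\le|t|$. The $i$th side is then at most a constant times another side, and the claim follows.

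For $W\ge1$ there are thus $O(W^2(\#\cB)^{1/2})$ vectors $h'\in\cB\cap\cR$ with $\Pi_{h'}=\Pi_h$ and $\max(u,u')\le W$. Take $W=(\#\cB)^{1/5}$, and put
\[
F_{\lambda,\cB}=\frac1{\#\cB}\sum_{h\in\cB\cap\cR}1_{E_\lambda(h)}.
\]
The pair estimates give $\EE F_{\lambda,\cB}^2\ll\lambda^{-6}(\lambda^{-2}+(\#\cB)^{-1/10})$. Since $0\le F_{\lambda,\cB}\le1$, the same bound holds for higher moments. Hence
\begin{equation}\label{eq.block}
\|F_{\lambda,\cB}\|_s\ll\lambda^{-6/s}\big(\lambda^{-1/4}+(\#\cB)^{-1/80}\big)\qquad(2\le s\le8).
\end{equation}

\paragraph{Summation.}
Let $\mu=L^{1/20}$, and let $\lambda$ run through $\mu,2\mu,4\mu,\dots$. Let $F_\lambda$ be the sum of $F_{\lambda,\cB}$ over the $O((\log L)^m)$ blocks with $H_1\le H(\cB)<H_0$. Summing geometric series in the sides gives $\sum(\#\cB)^{-1/80}\ll H_1^{-1/80}$. Also $(\log L)^m\mu^{-1/4}\ll H_1^{-1/80}$. So \eqref{eq.block} implies
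\[
\|F_\lambda\|_s\ll H_1^{-1/80}\lambda^{-6/s}\qquad(2\le s\le8).
\]
By Lemma \ref{lem.large} we have $Y_h\ll\mu+\sum_\lambda\lambda1_{E_\lambda(h)}$, and hence
\[
Z_N(H_1)\ll\mu(\log L)^m+\sum_{\lambda\le t}\lambda F_\lambda+\sum_{\lambda>t}\lambda F_\lambda.
\]
The first term is $o(t)$. For the other two,
\[
\Big\|\sum_{\lambda\le t}\lambda F_\lambda\Big\|_8\ll H_1^{-1/80}t^{1/4},\qquad
\Big\|\sum_{\lambda>t}\lambda F_\lambda\Big\|_2\ll H_1^{-1/80}t^{-2}.
\]
Markov's inequality, with exponents $8$ and $2$ respectively, gives \eqref{eq.tail}. \qed

\section{Appendix: large theta sums and rational approximation}\label{sec.appendix}

\subsubsection*{Proof of Lemma \ref{lem.large}}
By Dirichlet's theorem there are coprime $p,q$ with $1\le q\le N\lambda^2$ and $|q\xi-p|\le N^{-1}\lambda^{-2}$. If $q>N\lambda^{-2}$, the claim follows from \eqref{eq.weyl}. So suppose that $q\le N\lambda^{-2}$. Then $\|q\zeta\|>6\lambda^{-2}$. By \eqref{eq.weyl} we may also assume that $M>q$.

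Put $\eta=\xi-p/q$, $z_n=e(\xi n^2+\zeta n)$ and $\chi(y)=q\zeta+2q\eta y+q^2\eta$. Then $z_{n+q}=e(\chi(n))z_n$. On $[0,N]$ we have $\|\chi\|\ge3\lambda^{-2}$ and $|\chi'|\le2N^{-1}\lambda^{-2}$. So $f=1/(e(\chi)-1)$ satisfies $f^{(j)}\ll\lambda^2N^{-j}$ there, for $j=0,1,2$. From $z_n=f(n)(z_{n+q}-z_n)$ we get
\[
\sum_{n=1}^Mz_n=\sum_{n=M+1}^{M+q}f(n-q)z_n-\sum_{n=1}^qf(n)z_n+\sum_{n=q+1}^M\big(f(n-q)-f(n)\big)z_n.
\]
By partial summation and \eqref{eq.weyl}, the first two sums are $O(\lambda^2\sqrt q)$. In the third sum the weight has supremum and variation $O(\lambda^2q/N)$, and the partial sums of $z_n$ are $O(N/\sqrt q)$. It is therefore also $O(\lambda^2\sqrt q)$. Finally, $\lambda^2\sqrt q\le\lambda\sqrt N$. \qed

\subsubsection*{Proof of Lemma \ref{lem.overlap}}
We first recall the overlap estimate of Duffin and Schaeffer \cite{DS}. For positive integers $k,k'$ and $\delta,\delta'>0$,
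\begin{equation}\label{eq.DS}
\big|\{\xi\in\TT:|k\xi-p|\le\delta,\ |k'\xi-p'|\le\delta'\text{ for some }p/k\ne p'/k'\}\big|\le8\delta\delta'.
\end{equation}
Indeed, these conditions force $0<|pk'-p'k|\le\delta k'+\delta'k$. Modulo $(k,k')$ there are at most $2(\delta k'+\delta'k)$ such pairs $(p,p')$, and each accounts for length at most $2\min(\delta/k,\delta'/k')$.

Now let $Q=N\lambda^{-2}$ and $\delta=N^{-1}\lambda^{-2}$. A point of the set in the lemma satisfies $|uq\xi-p|\le\delta$ and $|u'q'\xi-p'|\le\delta$, where $q,q'\le Q$ and $\gcd(p,q)=\gcd(p',q')=1$. By \eqref{eq.DS}, the points for which $p/(uq)\neq p'/(u'q')$ have measure at most $8Q^2\delta^2=8\lambda^{-8}$.

Suppose instead that the two fractions are equal, with reduced denominator $k$. Then $q=k/d$ and $q'=k/d'$, where $d=\gcd(k,u)$ and $d'=\gcd(k,u')$ are coprime. So $dd'$ divides $k$, and $k\le Q\min(d,d')$. Given $d$ and $d'$, there are at most $Q/\max(d,d')$ choices of $k$, and at most $k$ fractions for each. One fraction accounts for length at most
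\[
\frac{2\delta}k\min\Big(\frac du,\frac{d'}{u'}\Big)\le\frac{2\delta\max(d,d')}{k\max(u,u')}.
\]
Summing over $d\mid u$ and $d'\mid u'$ gives at most $2\lambda^{-4}\tau(u)\tau(u')/\max(u,u')$, where $\tau$ is the divisor function. The bound $\tau(u)\ll u^{1/4}$ completes the proof. \qed

\subsubsection*{Proof of Lemma \ref{lem.khintchine}}
Put $\delta_q=q^{-1}\Psi(q)^{-4}$ and $\epsilon_q=\Psi(q)^{-2}$. For odd $q$ with $\Psi(q)\ge2$, let $E_q\subset\TT^2$ be the set where the inequalities of the lemma hold with $C=1$. Then $|E_q|=4\delta_q\epsilon_q\varphi(q)/q$, where $\varphi$ is Euler's function. The ratio $\varphi(q)/q$ has positive mean over odd $q$, and $\delta_q\epsilon_q$ decreases. By partial summation,
\[
\sum_{q\le y}|E_q|\gg\sum_{q\le y}\delta_q\epsilon_q\to\infty\qquad(y\to\infty).
\]

Let $q<q'$. By \eqref{eq.DS}, the $\xi$-projections of $E_q$ and $E_{q'}$ meet in measure at most $8\delta_q\delta_{q'}$. They are disjoint unless $1\le\delta_qq'+\delta_{q'}q\le2\delta_qq'$, which implies $q/q'\le2\epsilon_q$. In that case the $\zeta$-projections meet in measure at most
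\[
q\Big(\frac{2\epsilon_qq'}q+2\Big)\frac{2\epsilon_{q'}}{q'}\le12\epsilon_q\epsilon_{q'}.
\]
Hence $|E_q\cap E_{q'}|\ll\delta_q\epsilon_q\delta_{q'}\epsilon_{q'}$. By the second moment form of the Borel--Cantelli lemma \cite{KS}, the set $\limsup E_q$ has positive measure.

We finish with an ergodicity argument in the manner of \cite{Gallagher}. The set of $(\xi,\zeta)$ satisfying the conclusion for some $C$ has positive measure. It is mapped into itself by $(\xi,\zeta)\mapsto(2\xi,2\zeta)$, because $2p$ is still coprime to the odd number $q$. This map preserves Lebesgue measure and is ergodic, so the set has full measure. \qed

\end{document}
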